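\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,bm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zz}{\bm{z}}
\newcommand{\ww}{\bm{w}}
\newcommand{\TO}{\mathcal{T}}
\newcommand{\fqg}{\bm{K_{fq}}}
\newcommand{\Ind}{\mathbbm{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

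\begin{document}
\title[Optimal extraction of quasi-greedy bases]{Optimal extraction of quasi-greedy bases\\ in subspaces and quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite-dimensional Banach space has a subspace, and every separable one a quotient, with a Schauder basis which is $(1+\epsilon)$-quasi-greedy together with its dual basis. The same bound holds simultaneously for truncation quasi-greediness and, on any prescribed range of oscillations, for bounded-oscillation unconditionality and Elton's near unconditionality. In fact we determine all the estimates for the weak thresholding greedy algorithm that can be achieved in every Banach space. The only ones that fail are those that force the basis to be unconditional. This contrasts with Zhu's recent theorem that the best quasi-greedy constant for subsequences of weakly null sequences is $2$. The proof rests on a new subsequence principle: Elton's inequality holds with constant $1+\epsilon$ once the retained coefficients are moved to the right.
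\end{abstract}
\maketitle

\section{Introduction}\noindent
Mazur's construction provides every infinite-dimensional Banach space with basic sequences whose basis constants are arbitrarily close to $1$, and Johnson and Rosenthal \cite{JR} obtained the corresponding result for quotients of separable spaces. Unconditional bases cannot be extracted in this way. Maurey and Rosenthal \cite{MR} found a normalized weakly null sequence without unconditional subsequences, and Gowers and Maurey \cite{GM} found a reflexive space without unconditional basic sequences. Starting with Elton's thesis \cite{Elton}, much work has gone into deciding how much unconditionality is nevertheless present in every Banach space. The forms that survive are nonlinear, and they are closely tied to the thresholding greedy algorithm \cite{AAB,DKK,DOSZ}. In this paper we find the exact extent to which they survive, both in subspaces and in quotients. We begin with some terminology.

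Banach spaces, and the quotients we consider, are infinite-dimensional over the field $\FF=\RR$ or $\CC$. Bases and basic sequences are semi-normalized and Schauder. Let $\XB=(\xx_n)_{n=1}^\infty$ be a basic sequence with closed linear span $[\XB]$. Its coordinate functionals form a basic sequence $\XB^*=(\xx_n^*)_{n=1}^\infty$ in $[\XB]^*$. For $f\in[\XB]$, a finite set $A\subset\NN$, and scalars $\varepsilon=(\varepsilon_n)_{n\in A}$ of modulus one, we write
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\xx_n,\quad
\norm{f}_\infty=\sup_n\abs{\xx_n^*(f)},\quad
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n .
\]
We also put $S_k=S_{\{1,\dots,k\}}$ and $S_0=0$.

Let $0<t\le 1$. The set $A$ is \emph{$t$-greedy} for $f$ if $\abs{\xx_n^*(f)}\ge t\abs{\xx_k^*(f)}$ whenever $n\in A$ and $k\notin A$, and it is \emph{greedy} if this holds with $t=1$. Three functions of $t$ arise as the least $C\in[1,\infty]$ such that $\norm{S_A(f)}\le C\norm{f}$ under a restriction on $A$.
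\begin{itemize}[leftmargin=*]
\item For $G(t)$, the set $A$ is $t$-greedy. The basis is \emph{quasi-greedy} with constant $C$ if $G(1)\le C$.
\item For $\phi(t)$, the coefficients of $f$ on $A$ have modulus at least $t\norm{f}_\infty$. The basis is \emph{nearly unconditional} if $\phi$ is finite.
\item For $\Phi(t)$, we have $\min_{n\in A}\abs{\xx_n^*(f)}\ge t\max_{n\in A}\abs{\xx_n^*(f)}$. The basis is \emph{bounded-oscillation unconditional} if $\Phi$ is finite.
\end{itemize}

Elton showed that normalized weakly null sequences have nearly unconditional subsequences, and Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ} obtained bounded-oscillation unconditional ones. Albiac, Ansorena and Berasategui \cite{AAB} proved that the second property is strictly stronger than the first, and that it coincides with truncation quasi-greediness. They deduced the following estimate.

\begin{theorem}[{\cite[Section 2]{AAB}}]\label{thm:AAB}
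There is a universal constant $C$ such that each semi-normalized weakly null sequence in a real Banach space has a subsequence with $\Phi(t)\le C(1-\log t)$ for $0<t\le 1$.
\end{theorem}

Quasi-greedy subsequences were first extracted by Dilworth, Kalton and Kutzarova \cite{DKK}, in the absence of $c_0$ spreading models. Causey and Dilworth found the optimal constant in that case, and the general case was recently settled by Zhu.

\begin{theorem}[{\cite[Section 3]{CD}}]\label{thm:CD}
Let $\epsilon>0$. If no subsequence of a semi-normalized weakly null sequence generates a $c_0$ spreading model, then some subsequence is quasi-greedy with constant $1+\epsilon$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.11]{Zhu}}]\label{thm:Zhu}
For every $\epsilon>0$, each normalized weakly null sequence has a subsequence which is quasi-greedy with constant $2+\epsilon$. The number $2$ cannot be lowered.
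\end{theorem}

A basis is quasi-greedy with constant $1$ only if it is unconditional \cite{AA}. It is therefore natural to ask whether the gap between $1$ and $2$ is a feature of Banach spaces or merely of subsequences. Can a space keep all its basic sequences at a definite distance from unconditionality in this sense? Theorem~\ref{thm:CD} and James' theorem \cite{James} leave this open for the spaces that contain neither $c_0$ nor $\ell_1$ and whose normalized weakly null sequences have only $c_0$ spreading models. We show that no such space exists.

All the forms of partial unconditionality above can be treated at once. We call $g$ a \emph{$t$-thresholding} of $f\in[\XB]$ if $g=\sum_n\lambda_n\xx_n^*(f)\xx_n$, where $\abs{\lambda_n}\le1$ and, for some $s>0$ and some $\mu\in\{0,1\}$,
\begin{equation}\label{eq:thr}
\lambda_n=0 \ \text{ whenever } \abs{\xx_n^*(f)}<ts,
\qquad\text{and}\qquad \norm{g-\mu f}_\infty\le s .
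\end{equation}
Let $\Gamma(t)=\Gamma[\XB](t)$ be the least $C$ such that $\norm{g}\le C\norm{f}$ for all such $f$ and $g$. Given a nonempty finite set $A\subset\supp(f)$, let $a$ and $b$ be the smallest and the largest modulus of a coefficient of $f$ on $A$. The choices $(s,\mu)=(a/t,1)$ and $(s,\mu)=(b,0)$ show, respectively, that
\begin{equation}\label{eq:dom}
G(t)\le\Gamma(t) \quad\text{and}\quad \phi(t)\le\Phi(t)\le\Gamma(t).
\end{equation}
The choice $(s,\mu)=(a,0)$ gives
\begin{equation}\label{eq:tqg}
\min_{n\in A}\abs{\xx_n^*(f)}\,\norm{\Ind_{\varepsilon,A}}\le\Gamma(1)\norm{f}
\end{equation}
for all $A$ and all signs $\varepsilon$. Hence $\Gamma(1)$ also bounds the constants of truncation quasi-greediness, quasi-greediness for largest coefficients, unconditionality for constant coefficients and lattice partial unconditionality studied in \cite{AAB}. Our main result is the following.

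\begin{theorem}\label{thm:main}
For a non-increasing function $\rho\colon(0,1]\to[1,\infty)$, the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{m1} $\rho(1)>1$ and $\rho$ is unbounded.
\item\label{m2} Every Banach space contains a normalized basic sequence $\XB$ with $\Gamma[\XB]\le\rho$ and $\Gamma[\XB^*]\le\rho$.
\item\label{m3} Every separable Banach space has a quotient with a basis $\XB$ such that $\Gamma[\XB]\le\rho$ and $\Gamma[\XB^*]\le\rho$.
\item\label{m4} Every Banach space contains a basic sequence with $G\le\rho$.
\item\label{m5} Every separable Banach space has a quotient with a basis such that $G\le\rho$.
\end{enumerate}
\end{theorem}

No renorming is involved in these statements. The functions excluded by \ref{m1} force unconditionality, so the example of Gowers and Maurey accounts for every estimate that fails. Taking $\rho(t)=(1+\epsilon)\max\{1,t_0/t\}$ gives the result announced in the abstract.

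\begin{corollary}\label{cor:main}
Let $\epsilon>0$ and $0<t_0\le1$. Every Banach space has a subspace, and every separable Banach space has a quotient, with a basis such that both it and its dual basis are quasi-greedy and truncation quasi-greedy with constant $1+\epsilon$, and satisfy
\[
\max\{G(t),\phi(t),\Phi(t)\}\le1+\epsilon,\quad t_0\le t\le1 .
\]
\end{corollary}

The existence of quotients with quasi-greedy bases does not seem to have been recorded with any constant, although a version with a larger constant can also be derived from \cite[Proposition 3.5]{Zhu} and \cite{JR}. For weakly null sequences our extraction principle reads as follows. By Theorem~\ref{thm:Zhu}, the passage to blocks cannot be avoided.

\begin{theorem}\label{thm:blocks}
Let $\rho$ be non-increasing and unbounded, with $\rho(1)>1$. Every weakly null basic sequence has a normalized weakly null block basis $\XB$ with $\Gamma[\XB]\le\rho$ and $\Gamma[\XB^*]\le\rho$.
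\end{theorem}

The heart of the matter is a statement about subsequences. A \emph{displacement} is a finite, possibly empty, list of pairs $(n_i,m_i)_{i=1}^p$ of positive integers such that
\[
n_1<\dots<n_p,\qquad m_1<\dots<m_p,\qquad n_i<m_i \ \text{ for all } i.
\]
We call the $n_i$ \emph{sources} and the $m_i$ \emph{targets}. An integer may be both.

\begin{theorem}\label{thm:shift}
Every normalized weakly null sequence in a Banach space $\XX$ has a basic subsequence $(\zz_n)_{n=1}^\infty$ with the following property. Let $k\ge0$, let $(n_i,m_i)_{i=1}^p$ be a displacement whose sources exceed $k$, and let $0\le\theta_i\le1$. Let $f\in\spn(\zz_n\colon n\in\NN)$ and $f^*\in\XX^*$ have norm at most one.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{sa} If $\abs{\zz_{n_i}^*(f)}\ge2^{-k}$ for all $i$, then
\[
\Big\lVert S_k(f)+\sum_{i=1}^p\theta_i\,\zz_{n_i}^*(f)\,\zz_{m_i}\Big\rVert\le1+2^{-k}.
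\]
\item\label{sb} If $\abs{f^*(\zz_{n_i})}\ge2^{-k}$ for all $i$, then
\[
\Big\lvert f^*(S_k(f))+\sum_{i=1}^p\theta_i\,f^*(\zz_{n_i})\,\zz_{m_i}^*(f)\Big\rvert\le1+2^{-k}.
\]
\end{enumerate}
\end{theorem}

With $m_i=n_i$ this would be Elton's inequality with constant close to $1$, which is false \cite{DOSZ,Zhu}. Thus the whole loss comes from insisting that the coefficients stay in place. We shall build blocks that hardly notice a displacement.

Several ideas come from earlier work. Testing one putative counterexample against another by means of a matching lemma is the method of \cite{DOSZ}. The use of well-quasi-orders in Elton's problem is due to Zhu \cite{Zhu}, who relies on Laver's theorem for labelled trees. We use Nash-Williams' theorem for words instead, and none of Theorems~\ref{thm:AAB}--\ref{thm:Zhu} enters our proofs. Our blocks are approximate eigenvectors of the shift, in the spirit of Lemberg's proof of Krivine's theorem \cite{Lemberg} and of Gowers' work on Lipschitz functions on $c_0$ \cite{Gowers}.

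Section~\ref{sect:match} contains the combinatorics, and Section~\ref{sect:shift} the proof of Theorem~\ref{thm:shift}. Theorems~\ref{thm:blocks} and~\ref{thm:main} are proved in Sections~\ref{sect:blocks} and~\ref{sect:main}. In Section~\ref{sect:flat} we show that the flattening constant of \cite{AAB} behaves differently: its optimal universal value is $2$.

\section{A matching lemma for displacements}\label{sect:match}\noindent
For an infinite set $N\subset\NN$, let $[N]$ be the space of its infinite subsets with the product topology. For a nonempty set $P\subset\NN$ we put $P^-=P\setminus\{\min P\}$. We write $F<Q$ if each element of $F$ is smaller than each element of $Q$. A \emph{word} is a finite sequence of letters from a finite alphabet $\Sigma$, and $w\preceq w'$ means that $w$ is obtained from $w'$ by deleting letters. Countable sets carry the discrete topology. We need two classical results.

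\begin{theorem}[Galvin and Prikry \cite{GP}]\label{thm:GP}
A Borel map from $[N]$ into a finite set is constant on $[N']$ for some $N'\in[N]$.
\end{theorem}

\begin{theorem}[Nash-Williams \cite{NW}]\label{thm:NW}
If $W$ is a Borel map from $[\NN]$ into the words over a finite alphabet, then $W(P)\preceq W(P^-)$ for some $P\in[\NN]$.
\end{theorem}

Theorem~\ref{thm:NW} says that words are better-quasi-ordered. The formulation with Borel maps is Simpson's \cite{Simpson}.

\begin{lemma}\label{lem:match}
Let $\Sigma$ be finite and $N\in[\NN]$. Suppose that a Borel map assigns to each $M\in[N]$ a displacement $(n_i^M,m_i^M)_{i=1}^{p^M}$ with entries in $M$, and a letter $\alpha_i^M\in\Sigma$ for each source $n_i^M$. Then there are $L$, $M\in[N]$ such that
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item $L\cap M=\{m_i^L\colon 1\le i\le p^L\}$, and
\item for each $i\le p^L$ there is $j\le p^M$ with $m_i^L=n_j^M$ and $\alpha_i^L=\alpha_j^M$.
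\end{enumerate}
\end{lemma}

We shall build a chain of sets, each of which tries to place its targets on the sources of the next one, and use Theorem~\ref{thm:NW} to see that some attempt succeeds. Chaining attempts in this way is a familiar device in the theory of better-quasi-orders (see \cite{Peq}).

\begin{proof}
\emph{Step 1: predicting the next element.} The \emph{role} of $l\in M$ in $M$ records whether $l$ is a source and, if so, its letter; whether $l$ is a target; and whether $l$ is larger than all the targets. There are finitely many roles. By Theorem~\ref{thm:GP} we can choose infinite sets $N\supset N_1\supset N_2\supset\cdots$, with minima $l_1<l_2<\cdots$, such that for each $F\subset\{l_1,\dots,l_{k-1}\}$ the role of $\min Q$ in $F\cup Q$ is the same for all $Q\in[N_k]$. Replace $N$ with $\{l_k\colon k\in\NN\}$.

Now a finite set $F\subset N$ determines the roles of its own elements, and that of the next element, in every $M\in[N]$ having $F$ as an initial segment. So we may speak of the sources, letters and targets of $F$. Let $w(F)$ be the word formed by the letters of the sources of $F$, in their natural order. We say that $F$ is \emph{finished} if the next element is larger than all the targets, \emph{waiting} if the next element is a target, and \emph{free} otherwise. Every $M\in[N]$ has a finished initial segment.

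Suppose that $F$ is waiting and has $j$ targets. The next element is then $m_{j+1}$. Since $n_{j+1}<m_{j+1}$, the word $w(F)$ already has a $(j+1)$th letter $\alpha$, and we say that $F$ \emph{waits for $\alpha$}. This is where the strict inequality in the definition of a displacement is needed.

\emph{Step 2: following a set.} Let $F$, $F'\subset N$ be finite. Let $m_1<\dots<m_j$ be the targets of $F$, and put $m_0=0$. We say that $F$ \emph{follows} $F'$ if
\begin{enumerate}[label=(F.\arabic*),leftmargin=*]
\item\label{F1} $F\cap F'=\{m_1,\dots,m_j\}$;
\item\label{F2} for $1\le i\le j$, the integer $m_i$ is the first source of $F'$ beyond $m_{i-1}$ that carries the $i$th letter of $w(F)$;
\item\label{F3} if $F$ is free, $F'$ has no element beyond $m_j$; and if $F$ waits for $\alpha$, no source of $F'$ beyond $m_j$ carries $\alpha$.
\end{enumerate}
The empty set follows itself. Let $l\in N$ be larger than all elements of $F\cup F'$. Each of the following two moves preserves the relation.
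\begin{enumerate}[label=(M.\arabic*),leftmargin=*]
\item\label{M1} $F$ is free, and $l$ is added to $F$ only.
\item\label{M2} $F$ is not free, and $l$ is added to $F'$. It is also added to $F$ exactly when $F$ waits for a letter $\alpha$ and $l$ is a source of $F'\cup\{l\}$ carrying $\alpha$.
\end{enumerate}
Indeed, \ref{M1} creates no target and leaves $F'$ without elements beyond $m_j$. If \ref{M2} adds $l$ to both sets, then $l$ is the new target $m_{j+1}$, it satisfies \ref{F2} because of \ref{F3}, and nothing lies beyond it. If \ref{M2} adds $l$ to $F'$ only, the three conditions plainly persist.

\emph{Step 3: the construction.} Put $F_\emptyset=\emptyset$. For each nonempty finite $\sigma\subset\NN$ we construct a finite set $F_\sigma\subset N$ such that
\begin{itemize}[leftmargin=*]
\item $F_\sigma$ is not free and follows $F_{\sigma^-}$;
\item $F_{\sigma\setminus\{\max\sigma\}}$ is an initial segment of $F_\sigma$;
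\item no proper initial segment of $F_\sigma$ is finished.
\end{itemize}
We proceed by induction on $k=\max\sigma$. The sets $\sigma$ with maximum $k$ form a finite tree with root $\{k\}$, in which the parent of any other node $\sigma$ is $\sigma^-$. Attach to each node a variable set $E_\sigma$, initially equal to $F_{\sigma\setminus\{k\}}$, and keep $E_\emptyset=\emptyset$ throughout. By the induction hypothesis, $E_\sigma$ follows $E_{\sigma^-}$ for every node $\sigma$.

As long as some node has a free set, do the following. Choose such a node $\tau$ with $\abs{\tau}$ maximal, and choose $l\in N$ larger than all elements of $N$ used so far. Add $l$ to $E_\tau$. Then run through the proper descendants $\sigma$ of $\tau$, parents before children. Add $l$ to $E_\sigma$ if it has been added to $E_{\sigma^-}$ and rule \ref{M2} so prescribes. The sets at these descendants were not free, by the choice of $\tau$. Thus the pair $(E_\tau,E_{\tau^-})$ undergoes \ref{M1}, and every other pair $(E_\sigma,E_{\sigma^-})$ either undergoes \ref{M2} or is unchanged. In particular, each $E_\sigma$ still follows $E_{\sigma^-}$.

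Each round enlarges some set, and a finished set is never enlarged. If the procedure went on forever, one of the finitely many nodes would produce an infinite subset of $N$ without finished initial segments. So it stops, and we let $F_\sigma$ be the final value of $E_\sigma$.

\emph{Step 4: a successful attempt.} For $P\in[\NN]$ put $F(P)=\bigcup_kF_{P\cap[1,k]}$. No proper initial segment of this set is finished, so it is finite. Hence $F(P)=F_{P\cap[1,k]}$ for all large $k$. It follows that the map $P\mapsto F(P)$ is Borel, that $F(P)$ is not free, and that $F(P)$ follows $F(P^-)$. By Theorem~\ref{thm:NW} there is $P$ such that $F=F(P)$ and $F'=F(P^-)$ satisfy $w(F)\preceq w(F')$.

Suppose that $F$ is waiting, with targets $m_1<\dots<m_j$. There are sources $r_1<\dots<r_{j+1}$ of $F'$ carrying the first $j+1$ letters of $w(F)$. By \ref{F2} and induction, $m_i\le r_i$ for $i\le j$. Then $r_{j+1}$ lies beyond $m_j$ and carries the letter for which $F$ waits, contrary to \ref{F3}. Therefore $F$ is finished.

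Choose disjoint sets $Q$, $Q'\in[N]$ lying beyond $F\cup F'$, and put $L=F\cup Q$ and $M=F'\cup Q'$. All the targets of $L$ lie in $F$, so \ref{F1} and \ref{F2} give the conclusion.
\end{proof}

\section{Moving the large coefficients to the right}\label{sect:shift}\noindent
We denote by $B_\XX$ the closed unit ball of $\XX$. We shall use several times the following fact about scalars:
\begin{equation}\label{eq:abs}
\text{if } \Big\lvert a+\sum_{i\in I}a_i\Big\rvert\le2 \text{ for all } I\subset\{1,\dots,p\}, \text{ then } \sum_{i=1}^p\abs{a_i}\le16 .
\end{equation}
To see this, note that $\abs{\sum_{i\in I}a_i}\le4$ for all $I$, and group the terms by the signs of their real and imaginary parts.

The next result is a case of \cite[Lemma 2.6]{DOSZ}. We include its short proof.

\begin{lemma}\label{lem:off}
Let $(\zz_n)_{n=1}^\infty$ be weakly null in $\XX$, let $M\mapsto f_M^*$ be a locally constant map from $[N]$ into $B_{\XX^*}$, and let $\eta>0$. There is $N'\in[N]$ such that
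\[
\sum_{n\in N'\setminus M}\abs{f_M^*(\zz_n)}\le\eta,\quad M\in[N'].
\]
\end{lemma}

\begin{proof}
Fix a finite set $F\subset N$ and $\gamma>0$. Call a set $Q\in[N]$ with $F<Q$ bad if $\lvert f^*_{F\cup Q^-}(\zz_{\min Q})\rvert>\gamma$. Suppose that all infinite subsets of $\{r_1<r_2<\cdots\}$ are bad. Then the functional attached to $F\cup\{r_i\colon i>j\}$ has modulus greater than $\gamma$ at $\zz_{r_1},\dots,\zz_{r_j}$. A weak* cluster point of these functionals contradicts weak nullity.

By Theorem~\ref{thm:GP} we can therefore choose infinite sets $N\supset N_1\supset N_2\supset\cdots$, with minima $l_1<l_2<\cdots$, such that
\[
\lvert f^*_{F\cup Q^-}(\zz_{\min Q})\rvert\le2^{-k}\eta,\quad F\subset\{l_1,\dots,l_{k-1}\},\ Q\in[N_k].
\]
Let $N'=\{l_k\colon k\in\NN\}$. If $M\in[N']$ and $l_k\notin M$, we take $F=M\cap[1,l_k)$ and $Q=\{l_k\}\cup(M\setminus F)$ to get $\abs{f_M^*(\zz_{l_k})}\le2^{-k}\eta$.
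\end{proof}

\begin{lemma}\label{lem:one}
Let $(\zz_n)_{n=1}^\infty$ be a normalized weakly null basic sequence in $\XX$. Let $H\subset\NN$ be finite, let $N\in[\NN]$ with $H<N$, and let $0<\delta\le1$. There is $N'\in[N]$ with the following property. Let $f\in\spn(\zz_n\colon n\in H\cup N')$ and $f^*\in\XX^*$ have norm at most one, and suppose that either
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{c1} $u_n=\zz_n^*(f)$ and $v_n=f^*(\zz_n)$ for all $n$, or
\item\label{c2} $u_n=f^*(\zz_n)$ and $v_n=\zz_n^*(f)$ for all $n$.
\end{enumerate}
Then, for every displacement $(n_i,m_i)_{i=1}^p$ in $N'$ with $\abs{u_{n_i}}\ge\delta$ for all $i$,
\begin{equation}\label{eq:one}
\Big\lvert\sum_{n\in H}u_nv_n+\sum_{i=1}^pu_{n_i}v_{m_i}\Big\rvert\le1+\delta .
\end{equation}
\end{lemma}

\begin{proof}
The conclusion passes to infinite subsets of $N'$, so we may treat the two cases one after the other. Fix one of them and assume that no $N'$ works. Put $B=\sup_n\norm{\zz_n^*}\ge1$, so that $\abs{u_n}$, $\abs{v_n}\le B$.

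A counterexample consists of $f$, $f^*$ and a displacement. We say that it \emph{lives on} a finite set $F\subset N$ if $\supp(f)\subset H\cup F$ and the entries of the displacement lie in $F$. For each $F$ on which some counterexample lives, fix one with $p$ as small as possible. Assign to each $M\in[N]$ the counterexample fixed for the shortest initial segment of $M$ on which one lives. This map is locally constant. We denote its data by $f_M$, $f_M^*$, $u^M$, $v^M$ and $(n_i^M,m_i^M)_{i=1}^{p^M}$.

By minimality, \eqref{eq:one} holds for every proper sublist of the displacement. Applying \eqref{eq:abs} to all the terms but the last one, we obtain
\begin{equation}\label{eq:mass}
\sum_{i=1}^{p^M}\big\lvert v^M_{m_i^M}\big\rvert\le D:=\frac{16}{\delta}+B .
\end{equation}

Choose $\eta>0$ with $\eta(B+B\abs{H}+D)\le\delta$. Let $\Sigma$ be a finite partition of $\{\lambda\in\FF\colon\abs{\lambda}\le B\}$ into cells of diameter at most $\eta$. By Theorem~\ref{thm:GP} and Lemma~\ref{lem:off}, we may shrink $N$ so that, for each $n\in H$, the cell containing $u_n^M$ does not depend on $M\in[N]$, and so that
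\begin{equation}\label{eq:off}
\sum_{n\in N\setminus M}\abs{f_M^*(\zz_n)}\le\eta,\quad M\in[N].
\end{equation}
Let $\alpha_i^M$ be the cell containing $u^M_{n_i^M}$, and let $L$ and $M$ be given by Lemma~\ref{lem:match}. Consider the finite sum
\[
S=\sum_nu_n^Mv_n^L .
\]
In case \ref{c1} we have $S=f_L^*(f_M)$, and the sum runs over $H\cup M$. In case \ref{c2} we have $S=f_M^*(f_L)$, and it runs over $H\cup L$. In both cases $\abs{S}\le1$ and, by \eqref{eq:off}, the terms outside $H\cup(L\cap M)$ contribute at most $B\eta$.

For $n\in H$ we have $\abs{u_n^M-u_n^L}\le\eta$. The elements of $L\cap M$ are the targets $m_i^L$, and $u^M_{m_i^L}$ lies in the same cell as $u^L_{n_i^L}$. Using \eqref{eq:mass} we conclude that
\[
\Big\lvert\sum_{n\in H}u_n^Lv_n^L+\sum_{i=1}^{p^L}u^L_{n_i^L}v^L_{m_i^L}\Big\rvert
\le\abs{S}+\eta(B+B\abs{H}+D)\le1+\delta .
\]
This contradicts the choice of the data attached to $L$.
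\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
We may assume that the given sequence is basic. Let $N_0$ be provided by Lemma~\ref{lem:one} for $H=\emptyset$, $N=\NN$ and $\delta=1$. For $k\ge1$ put $l_k=\min N_{k-1}$, and let $N_k$ be provided by the lemma for $H=\{l_1,\dots,l_k\}$, $N=N_{k-1}^-$ and $\delta=2^{-k}$. Since $l_j\in N_k$ for $j>k$, the subsequence indexed by $(l_k)_{k=1}^\infty$ satisfies \ref{sa} and \ref{sb} when all $\theta_i=1$. Sublists of displacements are displacements, which covers $\theta_i\in\{0,1\}$. The general case follows by convexity.
\end{proof}

\section{Almost isometric block bases}\label{sect:blocks}\noindent
Let $C\ge1$. We say that a basic sequence $\YB=(\yy_i)_{i=1}^\infty$ has \emph{property $(U_C)$} if for each $\delta>0$ there is $k(\delta)\in\NN$ such that
\begin{equation}\label{eq:U}
\Big\lvert\mu\sum_{i=1}^k\yy_i^*(f)f^*(\yy_i)+\sum_{i\in E}\lambda_i\,\yy_i^*(f)f^*(\yy_i)\Big\rvert\le C
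\end{equation}
whenever $k\ge k(\delta)$, $f\in B_{[\YB]}$, $f^*\in B_{[\YB]^*}$, $\abs{\mu}\le1$, $\abs{\lambda_i}\le1$, and $E$ is a finite set of integers greater than $k$ such that
\begin{equation}\label{eq:large}
\abs{\yy_i^*(f)}\ge\delta \text{ for all } i\in E,\quad\text{or}\quad\abs{f^*(\yy_i)}\ge\delta \text{ for all } i\in E .
\end{equation}
This property is preserved by normalization and, by the Hahn--Banach theorem, by passing to subsequences. It is enough to check it for $\mu=1$, by rotation and convexity. It is also enough to check it for finitely supported $f$, by approximation with $\delta/2$ in place of $\delta$.

\begin{proposition}\label{prop:blocks}
For every $C>1$ there are $0<q<1$ and $\omega\in\FF$ with $\abs{\omega}=1$ such that, if $(\zz_n)_{n=1}^\infty$ is as in Theorem~\ref{thm:shift}, then
\[
\yy_i=\sum_{j=-i}^{i}\omega^jq^{\abs{j}}\,\zz_{i^2+i+j},\quad i\in\NN,
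\]
is a semi-normalized weakly null block basis with property $(U_C)$.
\end{proposition}

\begin{proof}
Pick $\epsilon>0$ with $(1+\epsilon)(1+2\epsilon)\le C$, and put $\kappa=1/(1+\epsilon)$. Choose $R\ge2$, an $R$th root of unity $\omega\in\FF$, and $0<q<1$, so that the convex hull of
\[
\Lambda=\{q^R\omega^r\colon1\le r\le R\}
\]
contains all scalars of modulus at most $\kappa$. In the real case take $R=2$, $\omega=-1$ and $q^2=\kappa$. In the complex case take $\omega$ primitive, with $R$ and $q$ such that $q^R\cos(\pi/R)\ge\kappa$. Set
\[
c_j=\omega^jq^{\abs{j}},\quad\nu(i,j)=i^2+i+j,\quad\sigma=\sum_{j\in\ZZ}\abs{c_j},\quad\tau_J=\sum_{\abs{j}>J}\abs{c_j},
\]
and $B=\sup_n\norm{\zz_n^*}$. The support of $\yy_i$ is the integer interval $[i^2,(i+1)^2)$. We have $1/B\le\norm{\yy_i}\le\sigma$, and $\abs{f^*(\yy_i)}\le\sigma\sup_{n\ge i^2}\abs{f^*(\zz_n)}$ for $f^*\in\XX^*$. So $(\yy_i)_{i=1}^\infty$ is semi-normalized and weakly null.

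Fix $\delta>0$. Let $J\in\NN$ and $k\ge J+R$, and put $h=(k+1)^2-1$ and $\gamma=\tau_J+\sigma2^{-h}$. If we choose first $J$ and then $k(\delta)\ge J+R$ large enough, then for all $k\ge k(\delta)$ we have $2^{-h}\le\delta q^{J+R}$, $\gamma\le\delta/2$, and
\begin{equation}\label{eq:small}
2^{-h}+B\tau_J\Big(1+\frac{16}{\delta}\Big)+\frac{32\gamma}{\delta}\le\epsilon .
\end{equation}
Let $f=\sum_ia_i\yy_i$ be finitely supported with $\norm{f}\le1$, let $f^*\in B_{\XX^*}$, and let $E\subset(k,\infty)$ satisfy \eqref{eq:large}. Note that $\zz^*_{\nu(i,j)}(f)=a_ic_j$ for $\abs{j}\le i$. In particular $\abs{a_i}\le B$. Put $b_{i,j}=f^*(\zz_{\nu(i,j)})$ and
\[
\xi=\sum_{i=1}^ka_if^*(\yy_i)=\sum_{n=1}^h\zz_n^*(f)f^*(\zz_n).
\]
We claim that
\begin{equation}\label{eq:claim}
\Big\lvert\xi+\sum_{i\in E}\lambda_ia_if^*(\yy_i)\Big\rvert\le1+\epsilon,\quad(\lambda_i)_{i\in E}\in\Lambda^E .
\end{equation}
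In the proof of the claim, Theorem~\ref{thm:shift} is applied with $h$ in place of $k$.

\emph{Case 1: $\abs{a_i}\ge\delta$ for $i\in E$.} Write $\lambda_i=q^R\omega^{-r_i}$ with $1\le r_i\le R$. The pairs
\[
\big(\nu(i,j-r_i),\,\nu(i,j)\big),\quad i\in E,\ \abs{j}\le J,
\]
form a displacement when ordered lexicographically in $(i,j)$, because $J+R<i$. The coefficients of $f$ at its sources have modulus at least $\delta q^{J+R}\ge2^{-h}$. The weights $\theta_{i,j}=q^{R+\abs{j}-\abs{j-r_i}}$ lie in $[0,1]$ and satisfy $\theta_{i,j}c_{j-r_i}=\lambda_ic_j$. By Theorem~\ref{thm:shift}\ref{sa},
\begin{equation}\label{eq:center}
\Big\lvert\xi+\sum_{i\in E}\lambda_ia_i\sum_{\abs{j}\le J}c_jb_{i,j}\Big\rvert\le1+2^{-h}.
\end{equation}

To estimate the remaining terms, fix $j$ with $\abs{j}>J$, and let $i_1<\dots<i_p$ be the elements $i\in E$ with $i\ge\abs{j}$. The pairs $(\nu(i_l,0),\nu(i_{l+1},j))$, $1\le l<p$, form a displacement, and the coefficients of $f$ at its sources are the $a_{i_l}$. By Theorem~\ref{thm:shift}\ref{sa} and \eqref{eq:abs}, $\sum_{l<p}\abs{a_{i_l}b_{i_{l+1},j}}\le16$. Hence $\sum_{l\le p}\abs{b_{i_l,j}}\le1+16/\delta$. Summing over $j$,
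\[
\sum_{i\in E}\ \sum_{J<\abs{j}\le i}\abs{\lambda_ia_ic_jb_{i,j}}\le B\tau_J\Big(1+\frac{16}{\delta}\Big).
\]
Together with \eqref{eq:center} and \eqref{eq:small}, this gives \eqref{eq:claim}.

\emph{Case 2: $\abs{f^*(\yy_i)}\ge\delta$ for $i\in E$.} Now write $\lambda_i=q^R\omega^{r_i}$ with $1\le r_i\le R$. For $i\in E$ put
\[
D_i=\{j\colon\abs{j}\le J,\ \abs{b_{i,j}}\ge2^{-h}\},\qquad\beta_i=\sum_{j\in D_i}c_jb_{i,j}.
\]
Then $\abs{f^*(\yy_i)-\beta_i}\le\gamma$, and so $\abs{\beta_i}\ge\delta/2$. Consider the displacement
\[
\big(\nu(i,j),\,\nu(i,j+r_i)\big),\quad i\in E,\ j\in D_i .
\]
The weights $\theta_{i,j}=q^{R+\abs{j}-\abs{j+r_i}}$ lie in $[0,1]$ and satisfy $\theta_{i,j}c_{j+r_i}=\lambda_ic_j$. By Theorem~\ref{thm:shift}\ref{sb},
\[
\Big\lvert\xi+\sum_{i\in I}\lambda_ia_i\beta_i\Big\rvert\le1+2^{-h},\quad I\subset E .
\]
By \eqref{eq:abs} we get $\sum_{i\in E}\abs{\lambda_ia_i}\le32/\delta$. Thus, for $I=E$, replacing $\beta_i$ with $f^*(\yy_i)$ changes the sum by at most $32\gamma/\delta$. In view of \eqref{eq:small}, the claim is proved.

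By convexity, \eqref{eq:claim} holds whenever $\abs{\lambda_i}\le\kappa$ for all $i$. In particular $\abs{\xi}\le1+\epsilon$. Finally, if $\abs{\lambda_i}\le1$ and $\zeta=\sum_{i\in E}\lambda_ia_if^*(\yy_i)$, then
\[
\abs{\xi+\zeta}=\abs{(1+\epsilon)(\xi+\kappa\zeta)-\epsilon\xi}\le(1+2\epsilon)(1+\epsilon)\le C.\qedhere
\]
\end{proof}

We pass from a fixed threshold to all thresholds by a diagonal argument of the kind used in \cite{CD,DOSZ}.

\begin{proposition}\label{prop:diag}
Let $\YB$ be a normalized basic sequence with property $(U_C)$, and let $\rho$ be non-increasing and unbounded with $\rho(1)>C$. Then $\YB$ has a subsequence all of whose subsequences $\XB$ satisfy $\Gamma[\XB]\le\rho$ and $\Gamma[\XB^*]\le\rho$.
\end{proposition}

\begin{proof}
Let $B=\sup_i\norm{\yy_i^*}\ge1$. For each $k\in\NN$ choose $t_k$ with $\rho(t_k)\ge C+2kB^2$. Then choose positive numbers $\delta_k$, decreasing to zero, with $kB\delta_k/t_k\le\rho(1)-C$. Considering separately $t\le t_k$ and $t>t_k$, we see that
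\begin{equation}\label{eq:rho}
C+kB\min\{2B,\delta_k/t\}\le\rho(t),\quad k\in\NN,\ 0<t\le1 .
\end{equation}
It suffices to prove the estimates for any subsequence $\XB=(\xx_n)_{n=1}^\infty=(\yy_{i_n})_{n=1}^\infty$ with $i_n>k(\delta_n)$ for all $n$. Such a sequence satisfies \eqref{eq:U} for every $k\ge0$ with $\delta=\delta_{k+1}$. This follows from the property of $\YB$, applied with $i_{k+1}-1$ in place of $k$.

Let $f\in B_{[\XB]}$ and $f^*\in B_{[\XB]^*}$. To estimate $\Gamma[\XB]$, put $u_n=\xx_n^*(f)$ and $v_n=f^*(\xx_n)$. To estimate $\Gamma[\XB^*]$, assume that $f^*\in[\XB^*]$ and interchange $u$ and $v$. In both cases $u_n\to0$ and $\abs{u_n}$, $\abs{v_n}\le B$. Let $(\lambda_n)$, $s$ and $\mu$ define a $t$-thresholding of the vector with coefficients $(u_n)$. We must show that $\abs{\sum_n\lambda_nu_nv_n}\le\rho(t)$.

Let $k\ge0$ be the least integer with $\delta_{k+1}\le ts$, and put $E=\{n>k\colon\abs{u_n}\ge ts\}$. By the first condition in \eqref{eq:thr},
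\[
\sum_n\lambda_nu_nv_n=\Big(\mu\sum_{n=1}^ku_nv_n+\sum_{n\in E}\lambda_nu_nv_n\Big)+\sum_{n=1}^k(\lambda_n-\mu)u_nv_n .
\]
The expression in parentheses has modulus at most $C$, which settles the case $k=0$. If $k\ge1$ then $s<\delta_k/t$. The second condition in \eqref{eq:thr} then gives $\abs{(\lambda_n-\mu)u_n}\le\min\{2B,\delta_k/t\}$, and \eqref{eq:rho} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Normalize the sequence and apply Theorem~\ref{thm:shift}. Form the blocks of Proposition~\ref{prop:blocks} for some $1<C<\rho(1)$, normalize them, and apply Proposition~\ref{prop:diag}.
\end{proof}

\section{Subspaces and quotients}\label{sect:main}\noindent
Two lemmas take us from weakly null sequences to arbitrary spaces.

\begin{lemma}\label{lem:exist}
Let $C>1$. Every Banach space contains a normalized basic sequence with property $(U_C)$. In the dual of a separable space, the sequence can be chosen weak* null.
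\end{lemma}

\begin{proof}
Take a normalized sequence $(e_n)_{n=1}^\infty$ with $\norm{e_n-e_m}\ge1/2$ for $n\ne m$. In the dual case, take it weak* convergent. By Rosenthal's theorem \cite{Ros} (see \cite{Dor} for complex scalars), we may assume that it is either weakly Cauchy or equivalent to the unit vector basis of $\ell_1$. Let $d_n$ be the normalization of $e_{2n}-e_{2n-1}$. In the dual case $(d_n)_{n=1}^\infty$ is weak* null.

Under the first alternative, $(d_n)_{n=1}^\infty$ is weakly null. Theorem~\ref{thm:shift} and Proposition~\ref{prop:blocks} then give a weakly null sequence with property $(U_C)$.

Under the second, $(d_n)_{n=1}^\infty$ is equivalent to the unit vector basis of $\ell_1$. By James' theorem \cite{James} it has a normalized block basis $(\yy_i)_{i=1}^\infty$ such that $\sum_i\abs{a_i}\le C\norm{\sum_ia_i\yy_i}$ for all scalars. This inequality implies $(U_C)$. The coefficient sequences of these blocks are bounded in $\ell_1$, so the blocks are weak* null if $(d_n)_{n=1}^\infty$ is.
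\end{proof}

The second lemma is the selection principle of Johnson and Rosenthal \cite{JR}. We recall the argument because we need its isometric form.

\begin{lemma}\label{lem:JR}
Let $\XX$ be separable. Every normalized weak* null basic sequence in $\XX^*$ has a subsequence $\XB$ such that the evaluation map $T\colon\XX\to[\XB]^*$ induces an isometry of $\XX/\ker T$ onto $[\XB^*]$.
\end{lemma}

\begin{proof}
Let $K$ be the basis constant of the sequence, and let $(e_k)_{k=1}^\infty$ be dense in $B_\XX$. We choose recursively the terms $\xx_k$ of the subsequence and finite sets $\emptyset=D_0\subset D_1\subset\dots\subset B_\XX$, with $e_k\in D_k$, such that
\begin{itemize}[leftmargin=*]
\item $\abs{\xx_k(e)}\le2^{-k}$ for $e\in D_{k-1}$, and
\item every functional of norm at most one on $\spn(\xx_1,\dots,\xx_k)$ is within $2^{-k}$ of the evaluation at some point of $D_k$.
\end{itemize}
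The first condition can be met by weak* nullity, and the second by Goldstine's theorem and compactness.

For $e\in D_k$ the series $T(e)=\sum_n\xx_n(e)\xx_n^*$ converges absolutely. Hence $T(\XX)\subset[\XB^*]$. Let $g\in\spn(\xx_1^*,\dots,\xx_k^*)$ have norm at most one, and let $e\in D_k$ be given by the second condition. Since $\norm{\xx_n^*}\le2K$,
\[
\norm{T(e)-g}\le\norm{(T(e)-g)\circ S_k}+2K\sum_{n>k}\abs{\xx_n(e)}\le3K2^{-k}.
\]
For a given $g$ we can take $k$ arbitrarily large. So $T(B_\XX)$ is a dense subset of $B_{[\XB^*]}$, which yields the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \ref{m1} and fix $1<C<\rho(1)$. Lemma~\ref{lem:exist} and Proposition~\ref{prop:diag} give \ref{m2}. If $\XX$ is separable, we apply these two results in $\XX^*$, followed by Lemma~\ref{lem:JR}. We obtain a basic sequence $\XB$ in $\XX^*$ with $\Gamma[\XB]\le\rho$ and $\Gamma[\XB^*]\le\rho$, such that $[\XB^*]$ is isometric to a quotient of $\XX$. The adjoint of $T\colon\XX\to[\XB^*]$ is an isometric embedding which maps the dual basis of $\XB^*$ onto $\XB$. Hence the basis $\XB^*$ witnesses \ref{m3}.

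By \eqref{eq:dom}, \ref{m2} implies \ref{m4}, and \ref{m3} implies \ref{m5}.

Suppose now that \ref{m1} fails. We check that every basis with $G\le\rho$ is unconditional. Let $g$ and $h$ be vectors with finite disjoint supports. The support of $g$ is a $t$-greedy set of $g+h$ for some $t>0$. So, if $\rho$ is bounded, $\norm{g}\le(\sup\rho)\norm{g+h}$. If $\rho(1)=1$ we are in the situation of \cite{AA}. For small $\tau>0$ the support of $g$ is a greedy set of $g+\tau h$, whence
\[
\norm{g}\le\norm{g+\tau h}\le(1-\tau)\norm{g}+\tau\norm{g+h},
\]
and so $\norm{g}\le\norm{g+h}$.

The space of Gowers and Maurey \cite{GM} is separable and reflexive, and it contains no unconditional basic sequence. By duality, its dual has no quotient with an unconditional basis. Thus \ref{m4} and \ref{m5} both fail.
\end{proof}

\section{The flattening constant}\label{sect:flat}\noindent
One of the properties considered in \cite{AAB} is not covered by \eqref{eq:dom} and \eqref{eq:tqg}. Let $A$ be a nonempty greedy set of $f$, and let $s=\min_{n\in A}\abs{\xx_n^*(f)}$. The truncation $\TO_A(f)$ is obtained from $f$ by reducing to $s$ the moduli of the coefficients on $A$, keeping their signs. The \emph{flattening quasi-greedy constant} $\fqg$ is the least $C$ such that $\norm{\TO_A(f)}\le C\norm{f}$ for all such $f$ and $A$.

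Unlike a thresholding, $\TO_A(f)$ retains the small coefficients of $f$. This changes the optimal constant.

\begin{proposition}\label{prop:flat}
For every $\epsilon>0$, each Banach space contains a basic sequence with $\fqg\le2+\epsilon$. There is a real reflexive space in which every basic sequence has $\fqg\ge2$.
\end{proposition}

\begin{proof}
If $s>0$, then $f-\TO_A(f)$ is a $1$-thresholding of $f$ with $\mu=1$. If $s=0$, then $\TO_A(f)=0$. Hence $\fqg\le1+\Gamma(1)$, and the first assertion follows from Theorem~\ref{thm:main}.

Odell and Schlumprecht \cite{OS} constructed a reflexive space $\XX$ with a basis such that each of its block bases has, for every finite monotone basis and every $\eta>0$, a finite block basis $(1+\eta)$-equivalent to it. We use this for the unit vector basis of $\RR^2$ with the norm $\max\{\abs{a},\abs{a+b}\}$. In this norm $(-1,2)$ has norm $1$ and $(0,2)$ has norm $2$.

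Let $\XB$ be a basic sequence in $\XX$ with basis constant $K$, and let $0<\epsilon<1$. Supports and $\ell_\infty$-norms will refer to $\XB$. No tail of $\XB$ is equivalent to the unit vector basis of $c_0$. So there is a normalized block basis $(\ww_j)_{j=1}^\infty$ of $\XB$ such that $\norm{\ww_j}_\infty$ decreases and
\[
\norm{\ww_{j+1}}_\infty\max\supp(\ww_j)\le\epsilon,\quad j\in\NN .
\]
By reflexivity $(\ww_j)_{j=1}^\infty$ is weakly null. Hence it has subsequences equivalent, with constants arbitrarily close to $1$, to block bases of the basis of $\XX$. It follows that there are $l\in\NN$, $g\in\spn(\ww_j\colon j\le l)$ and $h\in\spn(\ww_j\colon j>l)$ with $\norm{g+h}=1$ and $\norm{h}\ge2-\epsilon$.

Put $s=\norm{h}_\infty$, so that $0<s\le2K\norm{\ww_{l+1}}_\infty$. The set $A=\{n\colon\abs{\xx_n^*(g+h)}\ge s\}$ is greedy for $g+h$, and the smallest modulus of a coefficient on it is $s$. The vector $\TO_A(g+h)-h$ is supported in $\supp(g)$, and its coefficients have modulus at most $s$. Therefore
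\[
\fqg\ge\norm{\TO_A(g+h)}\ge2-\epsilon-2K\epsilon\sup_n\norm{\xx_n}.
\]
Letting $\epsilon$ tend to zero finishes the proof.
\end{proof}

\end{document}
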